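# The Liouville quantum sphere becomes round: semiclassical limits in positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, as $\gamma\to0$, the unit-area Liouville quantum sphere converges to the round sphere in the Gromov–Hausdorff–Prokhorov sense. Its field has Gaussian fluctuations with covariance $2\pi(-\Delta-2)^{-1}$ on spherical harmonics of degree at least two, and its large deviations are governed by Polyakov's determinant. We prove the corresponding fluctuation and large-deviation theorems for the quantum disk, for two-pointed quantum spheres and disks, and for Liouville fields whose classical limit is a spherical metric with cone angles less than $2\pi$. For the last family we expand the partition function to all orders. Finally, we answer a question of Fan and Tu: in the maximum embedding, the leading fluctuation has size $\gamma^{-1/3}$ and follows Chernoff's law.

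## 1. Introduction

### 1.1. Previous results

Liouville theory is meant to quantize constant-curvature geometry, so constant-curvature metrics should reappear as $\gamma\to0$. In negative curvature the action is convex, and Lacoin, Rhodes and Vargas [LRV1, LRV2] proved convergence, Gaussian fluctuations and a large-deviation principle (LDP). See [Ce, GKS] for extensions to boundaries and higher dimensions.

The positive-curvature case, including quantum spheres, was left conjectural in [LRV2, §2.3]. There the field is weighted by a *positive* power, of order $\gamma^{-2}$, of a Gaussian multiplicative chaos (GMC) mass, and the exponential-moment estimate of [LRV2] has the wrong sign.

The best result I know in positive curvature is due to Fan and Tu [FT]. They prove a law of large numbers and an LDP for two-pointed quantum disks of weight $W<2$, and leave fluctuations open. Their argument needs moments of the total mass of higher order than the weighting exponent. The quantum sphere and the quantum disk lie at the threshold where these moments become infinite.

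Three other bodies of work are related.

- Kavvadias [Ka] proved that the Liouville quantum gravity (LQG) metric of an unweighted Gaussian free field (GFF) converges to the Euclidean metric.
- For three insertions, the partition function is known exactly [KRV].
- Integer GMC moments are partition functions of an attractive logarithmic gas [CLMP, Ki]. Order-one estimates for that gas were recently proved on the torus, at small coupling [Gr] and strictly below collapse [DGR]. The critical symmetric case is studied in [ABS], where an LDP is conjectured.

### 1.2. The surfaces

Let $Q=2/\gamma+\gamma/2$. A field $h$ has area measure $\mu_h=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon}d^2z$. A conformal map acts by
$$g\bullet h=h\circ g^{-1}+Q\log|(g^{-1})'|,$$
and transports both the area measure and the LQG metric.

We treat five models, all conditioned to have area one. The first four are the quantum surfaces of [DMS, AHS], with the boundary length of the disks left free. We parametrize them by $z=t+i\theta$ in the cylinder $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ or the strip $\mathbb R\times(0,\pi)$. The map
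$$\omega=(\tanh t,\ \operatorname{sech}t\cos\theta,\ \operatorname{sech}t\sin\theta)$$
identifies the compactification $\Sigma$ with the round sphere or the closed hemisphere.

The two-pointed surfaces have insertions $\alpha=Q-2a/\gamma-a'\gamma$ at $t=\pm\infty$, where $a\in(0,1)$ and $a'\in\mathbb R$ are fixed. The weight-$W$ disk has $a=W/2$ and $a'=-1/2$. For the unmarked surfaces put $a=1$ and $a'=1/2$. The table defines a number $\beta$ and a map $x:\Sigma\to\mathbb R^d$.

| Model | Surface | $\beta$ | $x$ | $d$ |
|---|---|---|---|---|
| (S) | unmarked quantum sphere | $4$ | $\omega$ | 3 |
| (D) | unmarked quantum disk | $2$ | $(\omega_1,\omega_2)$ | 2 |
| (S2) | two-pointed quantum sphere | $4a$ | $\tanh at$ | 1 |
| (D2) | two-pointed quantum disk | $2a$ | $\tanh at$ | 1 |

In these four models set $e^{\phi_*}=\frac{a^2}{\pi\beta}\operatorname{sech}^2(at)$.

The fifth model, (C), is the unit-area Liouville field [DKRV] on $\Sigma=\widehat{\mathbb C}$ with insertions $\chi_j/\gamma$ at distinct points $z_1,\dots,z_n\in\mathbb C$. We assume $0<\chi_j<2$ and
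$$0<\beta:=4-\sum_j\chi_j<\min_j(4-2\chi_j).\tag{1}$$
This is Troyanov's condition, and it forces $n\ge3$. By [Tr, LT] there is exactly one conformal metric of curvature one with cone angle $\pi(2-\chi_j)$ at each $z_j$. We write it as $\pi\beta e^{\phi_*}|dz|^2$. In this model $d=0$ and $x=0$.

In every model $\sigma=e^{\phi_*}d^2z$ is a probability measure and $\pi\beta e^{\phi_*}|dz|^2$ has curvature one. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$ for this metric, with form domain $H^1(\Sigma)$. Let $\varphi_j$ be eigenfunctions, orthonormal in $L^2(\pi\beta\sigma)$. Lemma 8 shows that $\lambda_1=\dots=\lambda_d=2<\lambda_{d+1}$. With independent standard Gaussians $\eta_j$, define
$$Y=\sum_{j>d}\sqrt{\frac{2\pi}{\lambda_j-2}}\;\eta_j\varphi_j .$$

Call a measure $\mu$ *centered* if $m(\mu):=\int x\,d\mu=0$. Each surface has an embedding in which $\mu_h$ is centered. It is unique up to a rotation, which we choose uniformly at random. We call this the *centered embedding*. In (C) there is nothing to choose.

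Fix $s\in(0,1/2)$. The space $H^{-s}(\Sigma)$ is defined using the round metric, with even reflection for the hemisphere.

### 1.3. Results

All limits are as $\gamma\downarrow0$. Normalize the LQG metric [DDDF, GM1] so that $D_X(0,1)$ has median one when $X$ is a whole-plane GFF with zero average on the unit circle.

**Theorem 1.** *The unit-area quantum sphere $(\Sigma,D_h,\mu_h)$ converges in probability, in the Gromov–Hausdorff–Prokhorov topology, to the round sphere of area one. In the centered embedding, $D_h$ converges uniformly and $\mu_h$ converges weakly.*

**Theorem 2.** *In each of the five models, let $h$ be the centered embedding and put $Y_\gamma=h-\frac Q2\phi_*$. Then $Y_\gamma\Rightarrow Y$ in $H^{-s}(\Sigma)$. Jointly with this, for any finite collection of smooth functions $f$ on $\Sigma$,*
$$\gamma^{-1}\big(\mu_h(f)-\sigma(f)\big)\Rightarrow\int fY\,d\sigma .$$

For $u\in H^1(\Sigma)$ put
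$$\mathcal I(u)=\frac1{4\pi}\int|\nabla u|^2d^2z+\beta\int u\,d\sigma-\beta\log\int e^u d\sigma .$$

**Theorem 3.** *In each model, $(\gamma Y_\gamma,\mu_h)$ satisfies an LDP with speed $\gamma^{-2}$ and a good rate function, for the $H^{-s}$ and weak topologies. The rate is $\mathcal I(u)$ at pairs $(u,e^u\sigma)$ such that $u\in H^1(\Sigma)$ and $e^u\sigma$ is a centered probability measure. It is infinite elsewhere, and it vanishes only at $(0,\sigma)$.*

In (S), Polyakov's formula identifies the rate with $12\log(\det\Delta_\sigma/\det\Delta_{e^u\sigma})$. The matter central charge is $c=25-6Q^2\sim-24/\gamma^2$. Theorem 3 is thus a large-deviation form of the rule that LQG weights surfaces by $(\det\Delta)^{-c/2}$.

For (C), let $\hat g=4/(1+|z|^2)^2$, and let $X$ be the GFF with zero $\hat g$-mean and covariance $G$. Set
$$V=\log\hat g+\sum_j\chi_jG(z_j,\cdot),\qquad Z_\gamma=\int e^V:\!e^{\gamma X}\!:d^2z,\qquad p=\frac\beta{\gamma^2}+1 .$$
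The fixed-area correlation function is an explicit factor times $\mathbb E Z_\gamma^p$. Let $J_*$ be the minimum, over $u\in H^1(\Sigma)$ with zero $\hat g$-mean, of
$$J(u)=\frac1{4\pi}\int|\nabla u|^2d^2z-\beta\log\int e^{V+u}d^2z .$$

**Theorem 4.** *In (C) there are constants $c_l$ such that, for every $L$,*
$$\mathbb E Z_\gamma^p=e^{-pJ_*/\beta}\prod_{j\ge1}\Big[\Big(1-\frac2{\lambda_j}\Big)e^{2/\lambda_j}\Big]^{-1/2}\Big(1+\sum_{l=1}^Lc_l\gamma^{2l}+O(\gamma^{2L+2})\Big).$$

In (S2) and (D2), let $h^{\max}$ be the embedding whose vertical average is maximal at $t=0$. Let $\mathcal Z$ be the location of the maximum of $B(y)-y^2$, for a standard two-sided Brownian motion $B$. Its law is Chernoff's distribution [Ch].

**Theorem 5.** *In (S2) and (D2) one can write*
$$h^{\max}=\gamma^{-1}\phi_*+\gamma^{-1/3}\zeta_\gamma\tanh(at)+\widetilde Y_\gamma ,$$
*where $(\zeta_\gamma,\widetilde Y_\gamma)\Rightarrow((32/\beta)^{1/3}\mathcal Z,\,Y)$ in $\mathbb R\times H^{-s}_{\rm loc}$, with $\mathcal Z$ and $Y$ independent.*

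In particular, the centered field $h^{(1)}_\gamma-\gamma^{-1}\phi_W$ considered in [FT] is not tight.

### 1.4. Method

The proof has three ingredients.

1. Hypercontractivity gives a Laplace theorem with $L^1$ convergence of the weights, for either sign of the exponent (Section 2).
2. A constraint on $m(\mu)$ restores the missing moments at the critical threshold (Section 3). This is a GMC analogue of Aubin's improved Moser–Trudinger inequality [Au].
3. A Faddeev–Popov gauge fixing imposes this constraint while keeping the law absolutely continuous with respect to a GFF (Section 4).

Together they give convergence in total variation (Proposition 11), from which the theorems follow.

The use of hypercontractivity at order $\gamma^{-2}$ to obtain an LDP, and the reduction to Onofri's inequality, come from [FT]. The general scheme of Laplace's method on Wiener space is classical; see [BA, FK]. Centering goes back to Hersch [He], and is used for particle systems in [ABS].

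Below, $\gamma$ is small, and $C,c>0$ do not depend on $\gamma$. See [BP] for standard GMC facts and [DZ] for large deviations.

## 2. Laplace's method for Wick series

Let $X$ be a centered Gaussian variable in a separable Banach space $E$, with law $\mathbb P$ and Cameron–Martin space $H$. Let $I_n$ be the multiple Wiener integral. Thus $I_n(u^{\otimes n})=\,:\!I_1(u)^n\!:$ and $\|I_n(f)\|_2^2=n!\|f\|^2$ for symmetric $f$. Hypercontractivity [Ja, Ch. 5] states that
$$\|I_n(f)\|_q\le q^{n/2}\|I_n(f)\|_2\qquad(q\ge2).\tag{2}$$

Call a family $A_\gamma=\sum_{n\ge0}\gamma^nI_n(f_{n,\gamma})$ *admissible* if there are kernels $f_n$, a number $f'$ and a constant $C_0$ such that
$$\|I_n(f_n)\|_2\le C_0^{n+1},\quad \|I_n(f_{n,\gamma}-f_n)\|_2\le\gamma^2C_0^{n+1},\quad f_{0,\gamma}=f_0+\gamma^2f'+O(\gamma^4).$$
Its *symbol* is $A(u)=\sum_n\langle f_n,u^{\otimes n}\rangle$. This series converges uniformly on balls of $H$, because $\|f_n\|\le C_0^{n+1}/\sqrt{n!}$.

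**Proposition 6.** *Let $\mathbf A_\gamma$ be a finite or countable vector of admissible families. In the product topology, $(\gamma X,\mathbf A_\gamma)$ satisfies a good LDP with speed $\gamma^{-2}$. Its rate is $\frac12\|u\|^2$ at $(u,\mathbf A(u))$ for $u\in H$, and is infinite elsewhere.*

*Proof.* Choose an orthonormal basis $(e_j)$ of $H$ for which the $I_1(e_j)$ are continuous linear functionals on $E$. Let $\Pi_N$ be the projection onto the first $N$ basis vectors. For each component, the function
$$A^N(u)=\sum_{n\le N}\langle f_n,(\Pi_Nu)^{\otimes n}\rangle$$
is continuous on $E$, and $A^N\to A$ uniformly on balls of $H$.

Take $q=(2C_0\gamma)^{-2}$. The difference $\gamma^nI_n(\Pi_N^{\otimes n}f_n)-\langle f_n,(\gamma\Pi_NX)^{\otimes n}\rangle$ is $\gamma^2$ times a fixed polynomial in $\gamma^2$ and the $\gamma I_1(e_j)$. Its $L^q$ norm is therefore $O(\gamma^2)$. By (2),
$$\limsup_{\gamma\to0}\|A_\gamma-A^N(\gamma X)\|_q\le\sum_n(2C_0)^{-n}\big\|I_n(f_n-1_{n\le N}\Pi_N^{\otimes n}f_n)\big\|_2=:\varepsilon_N .$$
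Dominated convergence gives $\varepsilon_N\to0$. By Markov's inequality,
$$\limsup_{\gamma\to0}\gamma^2\log\mathbb P\big(|A_\gamma-A^N(\gamma X)|>\delta\big)\le(2C_0)^{-2}\log(\varepsilon_N/\delta),$$
and the right side tends to $-\infty$ with $N$. The claim follows from the Gaussian LDP for $\gamma X$ and the extended contraction principle [DZ, Thm 4.2.23]. ∎

**Proposition 7.** *Let $\mathbf A_\gamma$ be a finite vector of admissible families, with kernels $\mathbf f_n$, and let $\kappa_\gamma=\gamma^{-2}+O(1)$. Let $\Phi$ be upper semicontinuous with values in $[-\infty,\infty)$, smooth near $\mathbf f_0$, and zero at $\mathbf f_0$. Put $\mathcal J(u)=\frac12\|u\|^2-\Phi(\mathbf A(u))$. Assume that:*

*(i) $\mathcal J(u)>0$ for $u\neq0$;*

*(ii) the Hessian of $\mathcal J$ at $0$ is positive definite;*

*(iii) $\mathbb E\,e^{r\kappa_\gamma\Phi(\mathbf A_\gamma)}\le e^{C/\gamma^2}$ for some $r>1$.*

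*With derivatives of $\Phi$ taken at $\mathbf f_0$, set*
$$L=I_1(\mathbf f_1),\qquad S=\mathbf f'+I_2(\mathbf f_2),\qquad \Xi=\Phi'S+\tfrac12\Phi''(L,L).$$
*Then $e^{\kappa_\gamma\Phi(\mathbf A_\gamma)}\to e^\Xi$ in $L^1(\mathbb P)$.*

*More precisely, there are $r_0>1$ and events $\Omega_\gamma$ such that $e^\Xi\in L^{r_0}$ and*
$$\mathbb E\big[e^{r_0\kappa_\gamma\Phi(\mathbf A_\gamma)};\Omega_\gamma\big]\le C,\qquad \mathbb E\big[1+e^{\kappa_\gamma\Phi(\mathbf A_\gamma)};\Omega_\gamma^c\big]\le e^{-c/\gamma^2}.\tag{3}$$
*On $\Omega_\gamma$, the vector $\mathbf A_\gamma$ lies in a fixed compact ball about $\mathbf f_0$ on which $\Phi$ is smooth.*

*Proof.* Write $\mathbf A_\gamma=\mathbf f_0+\gamma L+\gamma^2S+\gamma^2R_\gamma$. Summing a geometric series with (2) gives
$$\|R_\gamma\|_q\le C\gamma q^{3/2}\qquad(2\le q\le c\gamma^{-2}).\tag{4}$$
For a small $\delta>0$, to be fixed below, let
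$$\Omega_\gamma=\{|\gamma L|<\delta,\ |\gamma^2S|<\delta,\ |\gamma^2R_\gamma|<\delta\}.$$

*The estimate on $\Omega_\gamma$.* By (i), the origin is a critical point of $\mathcal J$, so $\Phi'L=0$. Taylor's formula then gives, on $\Omega_\gamma$,
$$|\kappa_\gamma\Phi(\mathbf A_\gamma)-\Xi|\le C\big(1+|R_\gamma|+\delta|S|+\delta|L|^2\big),\tag{5}$$
with $C$ independent of $\delta$. Taylor's formula and (4) also show that $\kappa_\gamma\Phi(\mathbf A_\gamma)\to\Xi$ in probability.

Up to a constant, $\Xi=\frac12\sum_j t_j(\eta_j^2-1)$. Here the $\eta_j$ are independent standard Gaussians, and the $t_j$ are the eigenvalues of the Hilbert–Schmidt operator $(\Phi\circ\mathbf A)''(0)$. By (ii), $\sup_j t_j<1$. Hence $e^\Xi\in L^{r_1}$ for some $r_1>1$. By (2), $|S|+|L|^2$ has a finite exponential moment.

It remains to control $R_\gamma$. Given any $\Lambda>0$, apply Markov's inequality and (4) with $q=\Lambda y$. If $\delta$ is small in terms of $\Lambda$, then
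$$\mathbb P(|R_\gamma|>y)\le\big(C\Lambda^{3/2}(\gamma^2y)^{1/2}\big)^{\Lambda y}\le e^{-\Lambda y}\qquad(2/\Lambda\le y\le\delta\gamma^{-2}).$$
Since $|R_\gamma|<\delta\gamma^{-2}$ on $\Omega_\gamma$, the expectation $\mathbb E[e^{\Lambda|R_\gamma|/2};\Omega_\gamma]$ is bounded.

Fix $r_0\in(1,r_1)$, then take $\Lambda$ large, and then $\delta$ small. Hölder's inequality and (5) give the first bound in (3).

*The estimate off $\Omega_\gamma$.* By (iii), the event $\{\Phi(\mathbf A_\gamma)>N\}$ contributes at most $e^{C/\gamma^2-(r-1)N\kappa_\gamma}$. This is exponentially small for a large fixed $N$. We may thus replace $\Phi$ by the bounded upper semicontinuous function $\Phi_N=(\Phi\wedge N)\vee(-N)$.

The families $\gamma L$, $\gamma^2S$ and $\gamma^2R_\gamma$ are admissible, and their symbols vanish at $0$. In the joint LDP of Proposition 6, the event $\Omega_\gamma^c$ therefore corresponds to a closed set that omits $u=0$.

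Since the rate is good, the supremum of $\Phi_N(\mathbf A(u))-\frac12\|u\|^2$ on this set is either attained or equal to $-\infty$. By (i) it is negative. Varadhan's upper bound shows that the weighted contribution of $\Omega_\gamma^c$ is exponentially small. The same argument applies to $\mathbb P(\Omega_\gamma^c)$.

This proves (3). Uniform integrability, and hence $L^1$ convergence, follows. ∎

## 3. The classical problem and the moment bound

### 3.1. Liouville fields

In the first four models, let $\rho$ be the uniform probability measure on $\{t=0\}$, and put
$$V=-2a|t|,\qquad V_1=-a'|t|,\qquad b=\frac{\beta a'}{2a}.$$
In (C), let $\rho=\hat g\,d^2z/4\pi$, keep $V$ as in Section 1.3, and put $V_1=\frac14\log\hat g$ and $b=1$.

In every model set $p=\beta/\gamma^2+b$ and $\kappa_\gamma=p/\beta$. Let $X$ be the GFF on $\Sigma$ with zero $\rho$-mean, with Neumann boundary condition for the disks. Denote its covariance by $G$. Its Cameron–Martin space is
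$$H=\Big\{u\in H^1(\Sigma):\int u\,d\rho=0\Big\},\qquad\|u\|^2=\frac1{2\pi}\int|\nabla u|^2d^2z .$$

The Liouville field [DKRV, AHS] is $X+V/\gamma+\gamma V_1+c$, where the constant $c$ has the infinite law $e^{-\gamma pc}dc$. At $c=0$ its area measure is
$$M_\gamma=e^{V+\gamma^2w}:\!e^{\gamma X}\!:d^2z .$$
The function $w$ is constant in (C). It equals $V_1+|t|/2$ on the cylinder and $V_1+|t|-\frac12\log(2\sin\theta)$ on the strip.

Write $|M|$ for the total mass of a measure $M$. Changing variables from $c$ to the area gives the unit-area Liouville measure
$$\mathrm{LF}^1[F]=\mathbb E\Big[|M_\gamma|^p\,F\big(X+V/\gamma+\gamma V_1-\gamma^{-1}\log|M_\gamma|\big)\Big].$$
Model (C) is, by definition, the normalization of this measure.

For the other models, let $\Gamma$ be the group of conformal automorphisms fixing the marked points, with Haar measure $dg$. The uniform embedding theorem [AHS, Thm 1.2, §2.3, App. B] says that applying a Haar-distributed element of $\Gamma$ to the quantum surface gives a constant multiple of the Liouville field. Disintegrating both sides over the area gives
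$$\int\mathsf S(dh)\int_\Gamma F(g\bullet h)\,dg=\mathrm{const}\cdot\mathrm{LF}^1[F]\qquad(F\ge0).\tag{6}$$
Here $\mathsf S$ is the unit-area surface measure, in any embedding, and the constant may depend on $\gamma$.

### 3.2. The minimizer

In the first four models let $u_*=2a|t|-2\log\cosh at$.

In (C) let $u_*$ be a minimizer of $J$ on $H$, which exists under (1) by Troyanov's inequality [Tr]. Its Euler–Lagrange equation has right side in $L^{1+\varepsilon}$, so $u_*$ is continuous. The equation says that $e^{V+u_*}|dz|^2$ has constant curvature and the prescribed cone angles. By [LT], this metric is a multiple of $e^{\phi_*}|dz|^2$. In particular the minimizer is unique.

In all five models $u_*\in H$ is bounded. With $z_*=\int e^{V+u_*}d^2z$, we have
$$\phi_*=V+u_*-\log z_*,\qquad\langle u_*,u\rangle=\beta\int u\,d\sigma\quad(u\in H).\tag{7}$$
In the first four models the second identity is an integration by parts.

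For $g\in\Gamma$ put $g\star u=u\circ g^{-1}+\log\frac{dg_*\sigma}{d\sigma}$. In (C), $\Gamma$ is trivial.

**Lemma 8.** *(a) $\mathcal I\ge0$ and $\mathcal I(g\star u)=\mathcal I(u)$. If $\mathcal I(u)=0$ and $e^u\sigma$ is centered, then $u$ is constant.*

*(b) $\lambda_1=\dots=\lambda_d=2<\lambda_{d+1}$, and one may take $\varphi_j=\sqrt{3/(\pi\beta)}\,x_j$ for $1\le j\le d$.*

*Proof.* Consider the first four models. Reflect $u$ evenly in $\theta$ for the disks, and put $\tau=at$. We obtain a function $\tilde u$ on the round sphere with cylinder coordinates $(\tau,\theta)$, and $\sigma$ becomes the normalized round measure. Moreover,
$$\frac1{4\pi}\int|\nabla u|^2=\frac\beta{16\pi}\int_{S^2}|\nabla\tilde u|^2+\frac{\beta(a^{-2}-1)}{16\pi}\iint\tilde u_\theta^2\,d\tau\,d\theta .\tag{8}$$

Onofri's inequality [On] states that
$$\frac1{16\pi}\int_{S^2}|\nabla\tilde u|^2+\int\tilde u\,d\sigma-\log\int e^{\tilde u}d\sigma\ge0 .$$
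The left side is Möbius invariant. It vanishes exactly at the functions $\omega\mapsto c-2\log(1+y\cdot\omega)$ on $S^2$, with $|y|<1$.

The last term in (8) is nonnegative and translation invariant, and it is absent when $a=1$. This proves nonnegativity and invariance of $\mathcal I$.

Suppose $\mathcal I(u)=0$. Then $\tilde u$ is an Onofri extremal. It is even for the disks, and independent of $\theta$ when $a<1$. Hence $u=c-2\log(1+y\cdot x)$ with $y\in\mathbb R^d$. For $y\neq0$ we have $\int(y\cdot x)e^ud\sigma<0$, so centering forces $y=0$.

Part (b) follows from (8) in the same way, since the first eigenspace of $S^2$ has eigenvalue $2$ and is spanned by the coordinates.

In (C), for $u\in H$, (7) gives $\mathcal I(u)=J(u_*+u)-J(u_*)$. So (a) follows from uniqueness of the minimizer.

For (b) in (C) we use the Lichnerowicz–Obata argument. Suppose $-\Delta\varphi=\lambda\varphi$ with $0<\lambda\le2$. Away from the cone points, Bochner's formula in curvature one gives
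$$\tfrac12\Delta\big(|\nabla\varphi|^2+\tfrac\lambda2\varphi^2\big)=|\mathring\nabla^2\varphi|^2+\big(1-\tfrac\lambda2\big)|\nabla\varphi|^2\ge0,\tag{9}$$
where $\mathring\nabla^2$ is the trace-free Hessian.

The Euclidean Laplacian of $\varphi$ is locally in $L^{1+\varepsilon}$, so $\varphi$ is bounded. That Laplacian is then $O(r^{-\chi_j})$, where $r=|z-z_j|$. By Green's representation, the Euclidean gradient is $O(r^{1-\chi_j}+|\log r|)$. The intrinsic norm $|\nabla\varphi|$ has an extra factor $r^{\chi_j/2}$, so it is bounded.

A bounded subharmonic function on a punctured sphere is constant. Hence (9) gives $\mathring\nabla^2\varphi=0$, so $\nabla\varphi$ is a holomorphic vector field. Its Euclidean size is $O(r^{\chi_j/2})$, so it vanishes at $n\ge3$ points and is identically zero. Thus $\varphi=0$. ∎

### 3.3. Shifting to the minimizer

Put $\bar X=\int X\,d\sigma$. By (7), $I_1(u_*)=\beta\bar X$. Define
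$$w_*=w+\tfrac b\beta u_*,\qquad N_\gamma=e^{\gamma^2w_*}:\!e^{\gamma X}\!:\sigma,\qquad\mu_X=N_\gamma/|N_\gamma| .$$
The Cameron–Martin shift $X\mapsto X+\gamma\kappa_\gamma u_*$ turns $M_\gamma$ into $z_*N_\gamma$. It gives the exact identity
$$\mathrm{LF}^1[F]=z_*^p\,e^{-\gamma^2\kappa_\gamma^2\|u_*\|^2/2}\;\mathbb E\Big[\big(|N_\gamma|e^{-\gamma\bar X}\big)^pF(h_X)\Big],\tag{10}$$
where
$$h_X=\tfrac Q2\phi_*+X+\gamma\psi-\gamma^{-1}\log|N_\gamma|,\qquad\psi=V_1+\tfrac b\beta u_*-\tfrac14\phi_* .\tag{11}$$
The area measure of $h_X$ is $\mu_X$. The function $\psi$ has at most logarithmic singularities, so it lies in $L^2(\Sigma)$. In the first four models, (11) simplifies to
$$h_X=X+\gamma\kappa_\gamma\phi_*+\text{a random constant}.\tag{12}$$

The density of $\sigma$ with respect to the round measure lies in $L^{1+\varepsilon}$. The kernel $G$ is bounded below and has a logarithmic singularity on the diagonal. The function $w_*$ has at most logarithmic singularities, at the boundary and at $t=\pm\infty$. Hölder's inequality therefore gives, for some $c>0$,
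$$\iint e^{c(|G(z,z')|+|w_*(z)|+|w_*(z')|)}\,d\sigma\,d\sigma<\infty .\tag{13}$$

For bounded $f$, the chaos expansion of $N_\gamma(f)$ is $\sum_n\frac{\gamma^n}{n!}\int:\!X^n\!:fe^{\gamma^2w_*}d\sigma$. For any weight $F$,
$$\mathbb E\Big(\frac1{n!}\int:\!X^n\!:F\,d\sigma\Big)^2=\frac1{n!}\iint G^n\,F\otimes F\,d\sigma\,d\sigma\le c^{-n}\iint e^{c|G|}|F\otimes F|\,d\sigma\,d\sigma .\tag{14}$$
Apply this with $F=f$ and with $F=f(e^{\gamma^2w_*}-1)$. By (13), *$N_\gamma(f)$ is admissible, with symbol $\int fe^ud\sigma$*.

### 3.4. Moments beyond the threshold

**Lemma 9.** *There is $r>1$ such that $\mathbb E\big[|N_\gamma|^{rp};\ |m(\mu_X)|\le\frac12\big]\le e^{C/\gamma^2}$.*

*Proof.* Take a conformal chart $\zeta$ of the round surface centered at $z\in\Sigma$. Near $z$,
$$\sigma\le C|\zeta|^{-\chi}d^2\zeta,\qquad G(\zeta,\zeta')\le-\iota\log|\zeta-\zeta'|+C .$$
Here $\chi$ is $\chi_j$ or $2-2a$ at a marked point, and $0$ elsewhere. Also $\iota=1$ in the interior and $\iota=2$ on the boundary. Put $\beta_c(z)=(4-2\chi)/\iota$. Inspection of the five models, using (1) for (C), shows that
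$$\beta_c(z)\ge\beta\ \text{ for all }z,\qquad\beta_c(z)>\beta\ \text{ if }|x(z)|<1.\tag{15}$$

Let $0<\beta'<\beta_c(z)$ and $q=\lfloor\beta'/\gamma^2\rfloor$. Let $U$ be a small open neighborhood of $z$, and put $\sigma_\gamma=e^{\gamma^2w_*}\sigma$. Since $\iota\beta'/2+\chi<2$, Hölder's inequality and (13) give
$$\sup_{y\in U}\int_Ue^{\gamma^2qG(y,y')/2}\,\sigma_\gamma(dy')\le C .$$
The GMC moment formula and convexity of the exponential now yield
$$\mathbb E N_\gamma(U)^q=\int_{U^q}e^{\gamma^2\sum_{i<j}G(y_i,y_j)}d\sigma_\gamma^{\otimes q}\le\frac1q\sum_i\int_{U^q}e^{\frac{\gamma^2q}2\sum_{j\ne i}G(y_i,y_j)}d\sigma_\gamma^{\otimes q}\le C^q.\tag{16}$$
If two such neighborhoods $U,U'$ have disjoint closures, then $G$ is bounded on $U\times U'$. The same formula gives
$$\mathbb E\big[N_\gamma(U)^qN_\gamma(U')^q\big]\le e^{C\gamma^2q^2}C^{2q}\le e^{C'/\gamma^2}.\tag{17}$$

The set $\mathcal K$ of probability measures on $\Sigma$ with $|m|\le\frac12$ is weakly compact. Fix $\mu_0\in\mathcal K$. There are two cases.

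- Suppose $\mu_0=\delta_z$. Then $|x(z)|\le\frac12$, so (15) allows us to take $\beta'>\beta$. The set $\mathcal U=\{\mu:\mu(U)>\frac12\}$ is an open neighborhood of $\mu_0$. By (16), $\mathbb E[|N_\gamma|^q;\mu_X\in\mathcal U]\le e^{C/\gamma^2}$.
- Otherwise the support of $\mu_0$ contains two points. Take $\beta'=3\beta/4$ and separated neighborhoods $U,U'$ of these points. For small $\delta$, the set $\mathcal U=\{\mu:\mu(U)>\delta,\ \mu(U')>\delta\}$ is an open neighborhood of $\mu_0$. By (17), $\mathbb E[|N_\gamma|^{2q};\mu_X\in\mathcal U]\le e^{C/\gamma^2}$.

In both cases the exponent divided by $p$ has a limit greater than one. Finitely many of the sets $\mathcal U$ cover $\mathcal K$, which proves the lemma. ∎

## 4. Gauge fixing and convergence in total variation

Assume for the moment that $d\ge1$. Let $K\subset\Gamma$ be the compact subgroup preserving $\sigma$. It acts on $x$ by orthogonal maps.

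For $v\in\mathbb R^d$ define $g_v\in\Gamma$ as follows. If $d=1$, it is translation in $t$ by $v/a$. If $d\ge2$ and $v=re$ with $|e|=1$, it is the Möbius dilation with fixed points $\pm e$, normalized by the first formula below. In all cases
$$e\cdot x\circ g_{re}=\tanh\big(r+\operatorname{artanh}(e\cdot x)\big),\tag{18}$$
and, uniformly on $\Sigma$,
$$x\circ g_v=x+v-(v\cdot x)x+O(|v|^2),\qquad\log\frac{d(g_v)_*\sigma}{d\sigma}=2v\cdot x+O(|v|^2).\tag{19}$$
Every element of $\Gamma$ is uniquely $kg_v$ with $k\in K$. In these coordinates Haar measure is $dk\,(\sinh|v|/|v|)^{d-1}dv$. We also have $\int x\,d\sigma=0$ and $\int x_ix_j\,d\sigma=\delta_{ij}/3$. We write $g\mu$ for $g_*\mu$.

For each nonatomic probability measure $\mu$ there is a unique $v(\mu)$ such that $g_{v(\mu)}\mu$ is centered. For $d=1$ this follows from (18). For $d=3$ it is existence and uniqueness of the conformal barycenter [He, DE]. For $d=2$, apply the case $d=3$ to the symmetrization of $\mu$.

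Define
$$\Theta_\gamma(\mu)=e^{-\frac32p|m(\mu)|^2}1_{\{|m(\mu)|\le1/2\}},\qquad F_\gamma(\mu)=\int_\Gamma\Theta_\gamma(g\mu)\,dg .$$
The function $F_\gamma$ is $\Gamma$-invariant. For $d=0$ set $\Theta_\gamma=F_\gamma=1$ and $g_v=\mathrm{id}$.

**Lemma 10.** *On the space of nonatomic probability measures:*

*(a) $v(\cdot)$ is continuous, and $F_\gamma$ is locally bounded, uniformly in $\gamma$;*

*(b) $F_\gamma\ge c\gamma^d$;*

*(c) if $\mu_\gamma\to\sigma$, then $\gamma^{-d}F_\gamma(\mu_\gamma)\to(3\pi/(2\beta))^{d/2}$.*

*Proof.* (a) Fix a nonatomic $\mu_0$. By (18), $e\cdot m(g_{re}\mu_0)$ increases to $1$ as $r\to\infty$. By Dini's theorem the convergence is uniform in $e$. So, for some $R$, we have $e\cdot m(g_{Re}\mu)>\frac12$ for all $e$ and all $\mu$ near $\mu_0$.

By monotonicity in $r$, these $\mu$ satisfy $|m(g_v\mu)|>\frac12$ whenever $|v|\ge R$. This bounds both $F_\gamma(\mu)$ and $v(\mu)$. Continuity of $v$ then follows from uniqueness.

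(b) By invariance we may assume that $\mu$ is centered. By (19), $|m(g_v\mu)|\le C\gamma$ when $|v|\le\gamma$. Integrate over these $v$.

(c) By invariance and (a), we may assume that $\mu_\gamma$ is centered. By (19), $\gamma^{-1}m(g_{\gamma y}\mu_\gamma)\to\frac23y$ for each $y$. Only $|v|\le R$ contributes to the integral. For $0\le r\le R$, (18) gives
$$e\cdot m(g_{re}\mu_\gamma)\ge r\exp(-2R)\int\big(1-(e\cdot x)^2\big)d\mu_\gamma\ge cr .$$
Dominated convergence gives the limit $\int\exp(-2\beta|y|^2/3)\,dy$. ∎

Define the probability measure $\mathbb Q_\gamma$ by
$$\frac{d\mathbb Q_\gamma}{d\mathbb P}\ \propto\ \big(|N_\gamma|e^{-\gamma\bar X}\big)^p\,\Theta_\gamma(\mu_X)\,\frac{\gamma^d}{F_\gamma(\mu_X)} .\tag{20}$$
The right side is integrable by Lemmas 9 and 10(b).

To interpret $\mathbb Q_\gamma$, multiply the test function in (6) by $\Theta_\gamma/F_\gamma$ and use (10). Since $\int_\Gamma\Theta_\gamma(g\mu)F_\gamma(g\mu)^{-1}dg=1$, the measure $\mathsf S$ is finite, and $h_X$ under $\mathbb Q_\gamma$ can be sampled in two steps. First sample the unit-area surface $h$. Then apply $g\in\Gamma$, chosen with density $\Theta_\gamma(g\mu_h)/F_\gamma(\mu_h)$.

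This density is invariant under $g\mapsto kg$ for $k\in K$, and recentering commutes with $K$. Therefore:

> Under $\mathbb Q_\gamma$, the field $h_X$ is an embedding of the unit-area surface, and $g_{v(\mu_X)}\bullet h_X$ has the law of its centered embedding.

After subtracting constants, the functions $\sqrt{2\pi/\lambda_j}\,\varphi_j$, $j\ge1$, form an orthonormal basis of $H$. Let $\eta_j$ be the corresponding coordinates of $X$, so that
$$X-\bar X=\sum_{j\ge1}\sqrt{2\pi/\lambda_j}\;\eta_j\varphi_j .\tag{21}$$

**Proposition 11.** *$\mathbb Q_\gamma$ converges in total variation to a measure $\mathbb Q$ equivalent to $\mathbb P$. Under $\mathbb Q$ the $\eta_j$ are independent centered Gaussians, of variance $1$ for $j\le d$ and $(1-2/\lambda_j)^{-1}$ for $j>d$. The normalizing constant in (20) has a finite positive limit.*

*Proof.* Apply Proposition 7 with $\mathbf A_\gamma=(|N_\gamma|,N_\gamma(x),\gamma\bar X)$, for which $\mathbf f_0=(1,0,0)$. Take
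$$\Phi(y_0,y,y')=\beta\Big(\log y_0-y'-\frac{3|y|^2}{2y_0^2}\Big)\quad\text{if }y_0>0\text{ and }|y|\le y_0/2,$$
and $\Phi=-\infty$ otherwise. The right side of (20) is then $e^{\kappa_\gamma\Phi(\mathbf A_\gamma)}\gamma^d/F_\gamma(\mu_X)$.

Put $\sigma_u=e^u\sigma/\sigma(e^u)$. When $|m(\sigma_u)|\le\frac12$ we have
$$\mathcal J(u)=\mathcal I(u)+\tfrac{3\beta}2|m(\sigma_u)|^2,\tag{22}$$
and otherwise $\mathcal J(u)=\infty$. So Lemma 8(a) gives (i).

In the coordinates of (21), the Hessian of $\mathcal I$ is $\sum_j(1-2/\lambda_j)u_j^2$. The Hessian of the second term of (22) is $\sum_{j\le d}u_j^2$. So Lemma 8(b) gives (ii). Lemma 9 gives (iii), after Hölder's inequality is used to separate the Gaussian factor $e^{-p\gamma\bar X}$.

The limiting exponent is
$$\begin{aligned}\Xi&=\beta\int w_*\,d\sigma+\frac\beta2\Big(\int:\!X^2\!:d\sigma-\bar X^2-3\Big|\int xX\,d\sigma\Big|^2\Big)\\&=\beta\int w_*\,d\sigma-\frac\beta2\mathbb E\bar X^2-\frac d2+\sum_{j>d}\frac{\eta_j^2-1}{\lambda_j}.\end{aligned}\tag{23}$$
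Here $\sum_j\lambda_j^{-2}<\infty$, because $\Xi\in L^2$.

Under $\mathbb P$ we have $\mu_X\to\sigma$ in probability. By Lemma 10, $\gamma^d/F_\gamma(\mu_X)$ is bounded and converges in probability to a positive constant. Hence the right side of (20) converges in $L^1$ to a positive multiple of $e^\Xi$. Formula (23) identifies the limit law. ∎

We will use the following consequence repeatedly.

**Transfer principle.** If $U_\gamma(X)\to U(X)$ in $\mathbb P$-probability, then the law of $U_\gamma$ under $\mathbb Q_\gamma$ converges to the law of $U$ under $\mathbb Q$.

## 5. Proofs of the theorems

### Proof of Theorem 2

We first work under $\mathbb P$, with all limits in probability. The chaos expansion gives, for bounded $f$,
$$\gamma^{-1}\log|N_\gamma|\to\bar X,\qquad\gamma^{-1}(\mu_X-\sigma)(f)\to\int f(X-\bar X)\,d\sigma .\tag{24}$$

Let $v=v(\mu_X)$. By Lemma 10(a), $v\to0$. By (19),
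$$0=m(\mu_X)+\big(\tfrac23\mathrm{Id}+o(1)\big)v .$$
Hence $v/\gamma\to-\frac32\int xX\,d\sigma$.

For $h=g_v\bullet h_X$, the coordinate change and (11) give
$$Y_\gamma=\big(X+\gamma\psi-\gamma^{-1}\log|N_\gamma|\big)\circ g_v^{-1}+\frac Q2\log\frac{d(g_v)_*\sigma}{d\sigma}.\tag{25}$$
The group $\Gamma$ acts continuously on $H^{-s}(\Sigma)$. By (19) and (24),
$$Y_\gamma\to X-\bar X-3x\cdot\int xX\,d\sigma=\sum_{j>d}\sqrt{2\pi/\lambda_j}\;\eta_j\varphi_j=:Y_0 .$$

For smooth $f$, expand $f\circ g_v$ to first order in $v$. Since $\mu_X\to\sigma$ and $v/\gamma$ is tight,
$$(g_v\mu_X-g_v\sigma)(f)=(\mu_X-\sigma)(f)+o(\gamma).$$
Also $(g_v\sigma-\sigma)(f)=2\int f\,v\cdot x\,d\sigma+o(\gamma)$. Adding these gives $\gamma^{-1}(\mu_h-\sigma)(f)\to\int fY_0\,d\sigma$.

Under $\mathbb Q$, the field $Y_0$ has the law of $Y$. The transfer principle finishes the proof. ∎

### Proof of Theorem 1

We use the following known facts.

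- The LQG metric is a conformally covariant length metric. Adding a continuous function $f$ to the field multiplies the length element by $e^{\xi f}$, where $\xi=\gamma/d_\gamma$ [GM1, GM2].
- The dimension $d_\gamma$ tends to $2$ [DG, Thm 1.2]. Hence $\xi Q\to1$.
- For a whole-plane GFF $X$ with zero average on the unit circle, $D_X$ converges in probability, locally uniformly, to the Euclidean metric [Ka, Thm 1.7].

In model (S), the function $\psi$ is constant. In either chart $\zeta=e^{\pm z}$, the field $X$ is a whole-plane GFF normalized as above, and
$$h_X=X+\tfrac Q2\log\varrho+c_\gamma,\qquad\varrho(\zeta)=\pi^{-1}(1+|\zeta|^2)^{-2}.$$
By (24), the constants $c_\gamma$ are tight under $\mathbb P$. Thus $D_{h_X}$ is obtained from $D_X$ by multiplying the length element by $e^{\xi c_\gamma}\varrho^{\xi Q/2}$. This factor converges locally uniformly to $\sqrt\varrho$, the length element of the round metric $d_*$ of area one.

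Below, $o(1)$ denotes a uniform error tending to zero in $\mathbb P$-probability. Fix $\varepsilon>0$. Cover the sphere by finitely many chart balls $B(\zeta_0,r)$ such that $\sqrt\varrho$ varies by a factor at most $1+\varepsilon$ on $B(\zeta_0,5r)$.

Two points of the smaller ball have $D_X$-distance at most $2r+o(1)$. A path between them that leaves the larger ball has $D_X$-length at least $4r-o(1)$ before it leaves. Comparing lengths inside the larger ball therefore gives
$$D_{h_X}=(1+O(\varepsilon))\,d_*+o(1)\tag{26}$$
on each smaller ball. In particular, for some $\delta>0$, (26) holds for all pairs at $d_*$-distance at most $\delta$.

We extend (26) to all pairs. For the upper bound, divide a round geodesic into a bounded number of pieces of length at most $\delta$. For the lower bound, cut an arbitrary path each time it has moved $d_*$-distance $\delta$ from the previous cut. With probability tending to one, every complete piece of every path has length at least $(1-O(\varepsilon))\delta$, and (26) applies to the last piece.

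Since $\varepsilon$ is arbitrary, $D_{h_X}\to d_*$ uniformly in $\mathbb P$-probability. We also have $\mu_X\to\sigma$ and $g_v\to\mathrm{id}$. The transfer principle gives the asserted convergence in the centered embedding. This implies Gromov–Hausdorff–Prokhorov convergence. ∎

### Proof of Theorem 3

Apply Proposition 6 to $\gamma\bar X$ and to $N_\gamma(f_i)$, for a dense sequence $(f_i)$ in $C(\Sigma)$ containing $1$. This gives a good LDP for $(\gamma X,\gamma\bar X,N_\gamma)$ under $\mathbb P$. We may restrict the last coordinate to nonzero nonatomic finite measures, since this set carries the laws and contains all points of finite rate [DZ, Lemma 4.1.5].

By Lemma 10(b) and Proposition 11,
$$d\mathbb Q_\gamma/d\mathbb P\le Ce^{\kappa_\gamma\Phi(\mathbf A_\gamma)}.$$
By (iii) and Varadhan's lemma, the upper bound for closed sets holds under $\mathbb Q_\gamma$ with rate $\mathcal J$.

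Near a finite-rate point with $m(\sigma_u)=0$, the function $\Phi$ is continuous and $F_\gamma$ is bounded. So the local lower bound holds at such points, with rate $\mathcal J(u)=\mathcal I(u)$.

Now apply the continuous map
$$(u,y',N)\mapsto\big(g\star(u-\log|N|),\ g\mu\big),\qquad\mu=N/|N|,\quad g=g_{v(\mu)} .$$
By (22) and the invariance of $\mathcal I$, the infimum of $\mathcal J$ on a fiber is attained at its centered point. This gives both LDP bounds for the image, with the stated rate.

To see that the rate is good, combine Varadhan's lower bound with (iii). For every $u\in H$ with $\sigma_u$ centered, this gives $r\Phi(\mathbf A(u))-\frac12\|u\|^2\le C$. Hence
$$\mathcal I(u)\ge\tfrac12(1-r^{-1})\|u\|^2-C .$$
Balls of $H$ are compact in $H^{-s}$, and the symbols are continuous on them. So the sublevel sets are compact.

Finally, by (25), $\gamma Y_\gamma$ differs from $g\star(\gamma X-\log|N_\gamma|)$ by $O(\gamma^2)$ on the event $|v|\le R$. The function $v$ is continuous and the rate under $\mathbb P$ is good, so
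$$\lim_{R\to\infty}\limsup_{\gamma\to0}\gamma^2\log\mathbb P(|v|\ge R)=-\infty .$$
Hölder's inequality and (iii) give the same statement under $\mathbb Q_\gamma$. The two fields are therefore exponentially equivalent. Uniqueness of the zero is Lemma 8(a). ∎

### Proof of Theorem 4

Here $d=0$, $b=1$, $w$ is constant, and $Z_\gamma=e^{-\gamma^2w}|M_\gamma|$. By (10),
$$\mathbb E Z_\gamma^p=e^{-\gamma^2pw}\,z_*^p\,e^{-\gamma^2\kappa_\gamma^2\|u_*\|^2/2}\;\mathbb E\,e^{\kappa_\gamma\Phi(\mathbf A_\gamma)}.$$
Since $J_*=\frac12\|u_*\|^2-\beta\log z_*$, the deterministic factor equals
$$\exp\Big(-\frac{pJ_*}\beta-\Big(1+\frac{\gamma^2}\beta\Big)c_*\Big),\qquad c_*=\beta w+\frac{\|u_*\|^2}{2\beta}.$$

By (7), $\int u_*\,d\sigma=\|u_*\|^2/\beta$ and $\mathbb E\bar X^2=\|u_*\|^2/\beta^2$. So the constant term in the second line of (23) is $c_*$, and
$$\mathbb E e^\Xi=e^{c_*}\prod_{j\ge1}e^{-1/\lambda_j}(1-2/\lambda_j)^{-1/2}.$$
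This proves the leading asymptotics.

For the full expansion, expand $e^{\gamma^2w_*}$ and use (2) and (14). For every $\ell$ and every finite $q$,
$$\mathbf A_\gamma=\sum_{l\le\ell}\gamma^lP_l+O(\gamma^{\ell+1})\quad\text{in }L^q .$$
The $P_l$ have all moments and satisfy $P_l(-X)=(-1)^lP_l(X)$. By Taylor's formula, $\kappa_\gamma\Phi(\mathbf A_\gamma)$ has an expansion of the same kind on $\Omega_\gamma$, with constant term $\Xi$. Now use
$$\Big|e^y-e^{y_0}\sum_{l\le\ell}\frac{(y-y_0)^l}{l!}\Big|\le(e^y+e^{y_0})|y-y_0|^{\ell+1},$$
together with (3) and Hölder's inequality. We obtain
$$\mathbb E\,e^{\kappa_\gamma\Phi(\mathbf A_\gamma)}=\sum_{l\le\ell}\gamma^l\,\mathbb E[e^\Xi\widetilde P_l]+O(\gamma^{\ell+1}),$$
where $\widetilde P_0=1$ and $\widetilde P_l$ has parity $(-1)^l$. Since $\Xi$ is even in $X$, the odd terms vanish. ∎

### Proof of Theorem 5

Let $B(t)$ be the vertical average of $X$. Under $\mathbb P$ it is a two-sided Brownian motion with variance $4a/\beta$ per unit time. By (12), the vertical average of $h_X$ is maximal at
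$$T=\operatorname*{argmax}_t\big(B(t)-2\gamma\kappa_\gamma\log\cosh at\big).$$
Put
$$B^\gamma(y)=\gamma^{-1/3}B(\gamma^{2/3}y),\qquad q_\gamma(y)=2\gamma^{2/3}\kappa_\gamma\log\cosh(a\gamma^{2/3}y).$$
Then $\gamma^{-2/3}T$ maximizes $B^\gamma-q_\gamma$, and the law of $B^\gamma$ does not depend on $\gamma$.

We have $q_\gamma(y)\to a^2y^2$ locally uniformly. By convexity, $q_\gamma(y)\ge c|y|$ for $|y|\ge1$. Brownian motion grows sublinearly, and its maximum after subtracting a parabola is almost surely unique. Hence
$$\gamma^{-2/3}T-\operatorname*{argmax}_y\big(B^\gamma(y)-a^2y^2\big)\to0\quad\text{in }\mathbb P\text{-probability}.\tag{27}$$
By Brownian scaling, this argmax has the law of $a^{-1}(4/\beta)^{1/3}\mathcal Z$.

Next we show that $B^\gamma$ is asymptotically independent of $X$. For $u\in H$, the vertical average $\bar u$ satisfies $\bar u(t)=o(|t|^{1/2})$ as $t\to0$, by Cauchy–Schwarz. Therefore
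$$\operatorname{Cov}\big(B^\gamma(y),I_1(u)\big)=\gamma^{-1/3}\bar u(\gamma^{2/3}y)\to0 .$$
So the Gaussian pair $(B^\gamma,X)$ converges in law to an independent pair. Both marginals are fixed. Approximation in $L^1$ then gives
$$\mathbb E[f(B^\gamma)F(X)]\to\mathbb E f(B)\,\mathbb E F(X)$$
for all bounded measurable $f$ and integrable $F$.

Take $F$ to be $d\mathbb Q/d\mathbb P$ times a bounded function of $Y_0$. With (27), Proposition 11 and the proof of Theorem 2, this shows that under $\mathbb Q_\gamma$
$$(\gamma^{-2/3}T,\ Y_\gamma)\Rightarrow\big(a^{-1}(4/\beta)^{1/3}\mathcal Z,\ Y\big),$$
with independent limits.

In the centered embedding the maximum is at $T'=T+v/a$. Since $v/\gamma$ is tight, the same limit holds with $T'$ in place of $T$. Finally,
$$h^{\max}=Y_\gamma(\cdot+T')+\tfrac Q2\phi_*(\cdot+T'),$$
and, locally uniformly,
$$\tfrac Q2\phi_*(t+T')=\gamma^{-1}\phi_*(t)-2a\gamma^{-1}T'\tanh at+O\big(\gamma+\gamma^{-1}T'^2\big).$$
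The error tends to zero in probability, because $T'$ is of order $\gamma^{2/3}$. Set $\zeta_\gamma=-2a\gamma^{-2/3}T'$. Since $\mathcal Z$ is symmetric, the theorem follows. ∎

**Scope.** Metric convergence is proved here only for (S). If some $\chi_j$ are negative, the proofs of Theorems 2–4 still apply when $0<\beta<\min\{4,\min_j(4-2\chi_j)\}$, provided that $J$ has a unique minimizer and its metric has $\lambda_1>2$. I do not claim that these last two conditions always hold.

## References

[ABS] R. Andreasson, R. Berman, L. Svensson, *Gibbs polystability of Fano manifolds, stability thresholds and symmetry breaking*, arXiv:2511.16173.

[AHS] M. Ang, N. Holden, X. Sun, *Integrability of SLE via conformal welding of random surfaces*, Comm. Pure Appl. Math. 77 (2024); arXiv:2104.09477.

[Au] T. Aubin, *Meilleures constantes dans le théorème d'inclusion de Sobolev et un théorème de Fredholm non linéaire pour la transformation conforme de la courbure scalaire*, J. Funct. Anal. 32 (1979).

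[BA] G. Ben Arous, *Méthodes de Laplace et de la phase stationnaire sur l'espace de Wiener*, Stochastics 25 (1988).

[BP] N. Berestycki, E. Powell, *Gaussian Free Field and Liouville Quantum Gravity*, Cambridge University Press.

[Ce] B. Cerclé, *Around the semi-classical limit of boundary Liouville conformal field theory*, arXiv:2512.01430.

[Ch] H. Chernoff, *Estimation of the mode*, Ann. Inst. Statist. Math. 16 (1964).

[CLMP] E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, *A special class of stationary flows for two-dimensional Euler equations*, Comm. Math. Phys. 143 (1992).

[DDDF] J. Ding, J. Dubédat, A. Dunlap, H. Falconet, *Tightness of Liouville first passage percolation for $\gamma\in(0,2)$*, Publ. Math. IHÉS 132 (2020).

[DE] A. Douady, C. Earle, *Conformally natural extension of homeomorphisms of the circle*, Acta Math. 157 (1986).

[DG] J. Ding, E. Gwynne, *The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds*, Comm. Math. Phys. 374 (2020).

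[DGR] M. Delgadino, R. Gvalani, M. Rosenzweig, *Sharp partition function bound for the attractive logarithmic gas*, arXiv:2611.14914.

[DKRV] F. David, A. Kupiainen, R. Rhodes, V. Vargas, *Liouville quantum gravity on the Riemann sphere*, Comm. Math. Phys. 342 (2016).

[DMS] B. Duplantier, J. Miller, S. Sheffield, *Liouville quantum gravity as a mating of trees*, Astérisque 427 (2021).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FK] P. Friz, T. Klose, *Precise Laplace asymptotics for singular stochastic PDEs: the case of 2D gPAM*, arXiv:2103.00028.

[FT] Y. Fan, Z. Tu, *The semiclassical limit of unit-area quantum disks*, arXiv:2610.02436.

[GKS] M. Gordina, E. Kopfer, K.-T. Sturm, *Semiclassical limit of Polyakov–Liouville measure and Q-curvature uniformization on even-dimensional manifolds*, arXiv:2606.14443.

[GM1] E. Gwynne, J. Miller, *Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$*, Invent. Math. 223 (2021).

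[GM2] E. Gwynne, J. Miller, *Conformal covariance of the Liouville quantum gravity metric for $\gamma\in(0,2)$*, Ann. Inst. H. Poincaré Probab. Statist. 57 (2021).

[Gr] F. Grotto, *Fluctuations of point vortex ensembles at small negative inverse temperature*, arXiv:2606.22656.

[He] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris 270 (1970).

[Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[Ka] K. Kavvadias, *Continuity in $\xi$ and $\xi\to\infty$ tightness of the LQG metric*, arXiv:2509.15544.

[Ki] M. Kiessling, *Statistical mechanics of classical particles with logarithmic interactions*, Comm. Pure Appl. Math. 46 (1993).

[KRV] A. Kupiainen, R. Rhodes, V. Vargas, *Integrability of Liouville theory: proof of the DOZZ formula*, Ann. of Math. 191 (2020).

[LRV1] H. Lacoin, R. Rhodes, V. Vargas, *Semiclassical limit of Liouville field theory*, J. Funct. Anal. 273 (2017).

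[LRV2] H. Lacoin, R. Rhodes, V. Vargas, *The semiclassical limit of Liouville conformal field theory*, Ann. Fac. Sci. Toulouse Math. 31 (2022); arXiv:1903.08883.

[LT] F. Luo, G. Tian, *Liouville equation and spherical convex polytopes*, Proc. Amer. Math. Soc. 116 (1992).

[On] E. Onofri, *On the positivity of the effective action in a theory of random surfaces*, Comm. Math. Phys. 86 (1982).

[Tr] M. Troyanov, *Prescribing curvature on compact surfaces with conical singularities*, Trans. Amer. Math. Soc. 324 (1991).
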